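\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{A Uniform Asymptotic Formula for Rational Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(R_N(m)\) be the number of ways to write \(m\) as an unordered sum of reduced fractions \(a/b\) with \(1\le a\le N\) and \(2\le b\le N\). We prove a saddle-point formula for \(R_N(m)\) with relative error \(O(N^{-1/2})\), uniformly for all \(m\ge1\). It gives Raghava's local limit conjecture, posed for \(m\asymp N\), whenever \(m\ge N^{2/3}\log^6N\), and the exponent \(2/3\) cannot be lowered. For \(m\asymp N\) we evaluate the local factors explicitly. The error in Raghava's variational formula for \(\log R_N(m)\), previously bounded by \(O(N^{5/4}/\log N)\), has exact order \(N\), and we find its first two terms. We also show that the whole sequence \((R_N(m))_{m\ge0}\) is strictly log-concave for all large \(N\).
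\end{abstract}
\maketitle

\section{Introduction}
Let \(\CN\) be the set of reduced fractions \(a/b\) with \(1\le a\le N\) and \(2\le b\le N\). A configuration is a vector \(x\in\Z_{\ge0}^{\CN}\), its total is \(S(x)=\sum_\alpha\alpha x_\alpha\), and \(R_N(m)\) is the number of configurations whose total is the integer \(m\). We denote the uniform law on these by \(\mathbb U_{N,m}\). Let \(L_x\) be the least common multiple of the positive integers up to \(x\), let \(\Phi_k=\sum_{j\le k}\phi(j)\), and let \(q_p\) be the full power of the prime \(p\) in \(L_N\). Set
\[
 Q_N=\prod_{p\le\sqrt N}q_p,\qquad K=\log^6N,\qquad y=N/K .
\]

For \(m\asymp N\), Raghava \cite[Theorem~4.1]{raghava} expressed \(\log R_N(m)\) as an explicit minimum with error \(O(N^{5/4}/\log N)\). The same paper gives an implicit formula with error \(O(N)\), and conjectures an asymptotic formula for \(R_N(m)\) itself, in the form of a local limit law on the lattice \(Q_N^{-1}\Z\) \cite[Proposition~4.2 and Conjecture~8.1]{raghava}.

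Theorem~\ref{thm:main} proves this conjecture, with relative error \(O(N^{-1/2})\), for all \(m\ge N^{2/3}\log^6N\). The conjectured formula fails at powers of \(N\) just below \(N^{2/3}\), because of denominators that are squares of primes. On the lattice \(L_y^{-1}\Z\) it holds for every \(m\ge1\). This includes \(R_N(1)\), which counts the nontrivial partitions of \(1\) into Farey fractions of order \(N\). Theorem~\ref{thm:explicit} makes the formula explicit for \(m\asymp N\). At \(m=N\) it shows that \(\log R_N(m)\) differs from Raghava's minimum by
\[
 -\frac54N-\frac{N\log\log N}{\log N}+O\Bigl(\frac N{\log N}\Bigr).
\]
These results answer Questions 1 and 2 of \cite[Section~8]{raghava}. Section~\ref{sec:consecutive} answers Questions 4 and 5, on ratios and concentration, and settles Question 3, on log-concavity, for large \(N\).

The Boltzmann model for \(\CN\) and its decomposition over large primes come from \cite{raghava}. For the local limit approach to ordinary partitions see \cite{fristedt,baez-duarte,romik}. Our treatment of large frequencies adapts the Fourier method for unit fractions of Croot \cite{croot}, Bloom \cite{bloom}, and Liu and Sawhney \cite{liu-sawhney}. We take from them the classification of frequencies by exceptional prime powers, and from \cite{liu-sawhney} the identification of two nearby integers through shared prime factors. Sinha \cite{sinha} studies the analogous count with parts \(1/b\) only.

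Throughout, \(N\) is sufficiently large, \(p\) and \(\ell\) are primes, and \(c,C\) are positive constants that may change between occurrences. We write \(e(x)=e^{2\pi ix}\) and \(\|x\|=\dist(x,\Z)\). The notation \(q\parallel n\) means that \(q>1\) is the full power of some prime in \(n\). We use Mertens' estimates, the prime number theorem with its classical error term, and the Brun--Titchmarsh bound \(\pi(x+h)-\pi(x)\ll h/\log h\) for \(h\ge2\); see \cite{montgomery-vaughan}. Constants are absolute unless a statement fixes a parameter or a compact range.

\section{The Boltzmann measure and large prime powers}\label{sec:boltzmann}

For \(\Re z>0\) put \(f(z)=-\log(1-e^{-z})\) and \(F_N(z)=\sum_{\alpha\in\CN}f(\alpha z)\). The measure \(\Pp_\beta\) gives the configuration \(x\) mass \(e^{-F_N(\beta)-\beta S(x)}\). Its coordinates \(X_\alpha\) are independent and geometric, with
\begin{equation}\label{eq:geometric}
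\begin{gathered}
 \Ee_\beta\,\alpha X_\alpha=\frac{\alpha}{e^{\beta\alpha}-1},\qquad
 \Var_\beta\alpha X_\alpha=\frac{\alpha^2}{4\sinh^2(\beta\alpha/2)},\\
 |\Ee_\beta\,e(\theta\alpha X_\alpha)|^{-2}
   =1+\frac{\sin^2\pi\theta\alpha}{\sinh^2(\beta\alpha/2)} .
\end{gathered}
\end{equation}
On \((0,\infty)\) the function \(f\) decreases and has integral \(\zeta(2)\). So a denominator \(b\) contributes at most \(\zeta(2)b/\beta\) to \(F_N(\beta)\), and \(F_N(\beta)\le N^2/\beta\).

Fix an integer \(m\ge1\). For \(Q\mid L_N\) let \(\cE_Q=\{QS\in\Z\}\) and
\[
 \Psi_Q(\beta)=\beta m+F_N(\beta)+\log\Pp_\beta(\cE_Q)
 =\log\sum_{x\in\cE_Q}e^{\beta(m-S(x))}.
\]
For every \(\beta>0\) and every integer \(j\ge-m\),
\begin{equation}\label{eq:identity}
 R_N(m+j)=e^{\Psi_Q(\beta)+\beta j}\,\Pp_\beta(S=m+j\mid\cE_Q).
\end{equation}
We have \(\Psi_Q'=m-\Ee_\beta(S\mid\cE_Q)\) and \(\Psi_Q''=\Var_\beta(S\mid\cE_Q)>0\). As \(\cE_Q\) is infinite and contains the empty configuration, \(\Psi_Q\) tends to infinity at \(0\) and at \(\infty\). Its unique minimizer \(\beta_Q\) satisfies \(\beta_Qm\le\Psi_Q(\beta_Q)\le\min_{\gamma>0}(\gamma m+N^2/\gamma)\), so
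\begin{equation}\label{eq:saddle-bound}
 \beta_Q\le2N/\sqrt m .
\end{equation}

For a prime power \(g\mid L_N\) define the local factor
\begin{equation}\label{eq:delta}
 \delta_g(\beta)=g\,\Pp_\beta(g\text{ divides }L_NS)
 =\sum_{h=0}^{g-1}\Ee_\beta\,e(hL_NS/g).
\end{equation}
The event \(\cE_Q\) says that every \(g\parallel L_N/Q\) divides \(L_NS\). The condition at \(p\) involves only denominators divisible by a power of \(p\) that does not divide \(Q\). If \(L_{\sqrt N}\mid Q\), these powers exceed \(\sqrt N\), so different primes involve disjoint sets of coordinates. In that case
\begin{equation}\label{eq:factorization}
 \Psi_Q(\beta)-\log Q=\beta m+F_N(\beta)-\log L_N
   +\sum_{g\parallel L_N/Q}\log\delta_g(\beta).
\end{equation}

When \(Q=L_y\) we write \(\cE,\Psi,\widehat\beta\) for \(\cE_Q,\Psi_Q,\beta_Q\). For each \(p\) with \(q_p>y\), let \(r_p\) be the least power of \(p\) above \(y\). Put \(k_p=\lfloor N/r_p\rfloor\le K\) and \(g_p=pq_p/r_p\), so that \(g_p\parallel L_N/L_y\). The \emph{block} \(B_p\) consists of the fractions whose denominator is one of the \(k_p\) multiples of \(r_p\). Let
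\[
 V_p=\sum_{\alpha\in B_p}\alpha X_\alpha\in(g_pL_y)^{-1}\Z,\qquad
 E_p=\{L_yV_p\in\Z\}.
\]
Then \(\cE=\bigcap_pE_p\). The fractions outside the blocks are those whose denominator divides \(L_y\). We call them \emph{free}, since conditioning on \(\cE\) does not affect them. By Mertens' estimate,
\begin{equation}\label{eq:block-count}
 \sum_pk_p\ll N\log\log N/\log N .
\end{equation}

From now on \(0<\beta\le2N\). Put
\[
 \bar\beta=\max(1,\beta),\qquad H=N/\bar\beta\in[\tfrac12,N],\qquad
 H_1=\lceil H\rceil\le2H,\qquad s=\sqrt{NH}/\beta .
\]
Thus
\begin{equation}\label{eq:small-parts}
 \beta a/b\le16\beta/\bar\beta\le16\qquad(a\le H_1,\ b>N/8).
\end{equation}
Let \(\mathcal F\) be the set of free fractions with \(a\le H_1\) and \(b>N/2\). Among the pairs with \(a\le H_1\) and \(N/2<b\le N\), at most \(\sum_{p\le N}(H_1/p)(N/(2p)+1)\) have a common factor. Since \(\sum_pp^{-2}<1/2\), \eqref{eq:block-count} gives \(|\mathcal F|\gg NH\). By \eqref{eq:geometric} and \eqref{eq:small-parts},
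\begin{equation}\label{eq:lower-moments}
 \bar m:=\Ee_\beta(S\mid\cE)\gg NH/\beta,\qquad
 \sigma^2:=\Var_\beta(S\mid\cE)\gg s^2 .
\end{equation}
At any parameter at least \(\beta/2\), the variance in \eqref{eq:geometric} is \(O(\beta^{-2}e^{-\beta a/(4N)})\). Each denominator therefore contributes variance \(O(H/\beta^2)\), and Taylor's formula gives
\begin{equation}\label{eq:mgf}
 \log\Ee_\beta\exp\bigl(\tau\beta(V_p-\Ee_\beta V_p)\bigr)\ll k_pH\tau^2
 \qquad(|\tau|\le1/2).
\end{equation}

\begin{lemma}\label{lem:cost}
For every block, \(-\log\Pp_\beta(E_p)\ll\min(k_pH,\sqrt N/k_p)\).
\end{lemma}
\begin{proof}
Write \(M\) for the left side and \(k=k_p\). One of the \(g_p\) classes of \(V_p\) modulo \(L_y^{-1}\Z\) has probability at least \(1/N\). Suppose that every class contains a number at most \(W\) which is the total of a configuration on \(B_p\). Adding a fixed such configuration is injective and multiplies probabilities by at least \(e^{-\beta W}\). Hence \(M\le\log N+\beta W\).

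Copies of \(1/q_p\) allow \(W=g_p/q_p=p/r_p\le1\). This proves the lemma for \(\beta\le1\), and gives \(W\le y^{-1/2}\) if \(r_p\ne p\). If \(r_p=p\) we argue as in \cite[Lemma~3.2]{raghava}. For an integer \(d\ge kL_k\), the Chinese remainder theorem writes \(d/L_k\) as \(\sum_{q\parallel L_k}n_q/q\), with \(0\le n_q<q\), plus a nonnegative integer. So \(d/(pL_k)\) is a total on \(B_p\). Any \(p\) consecutive values of \(d\) give all classes, which allows \(W=k/p+1/L_k\). In both cases \(W\le y^{-1/2}+1/L_k\).

For \(\beta\ge1\) the empty configuration gives \(M\le\zeta(2)kH\). Since \(\beta H=N\), the two bounds imply \(M\le\log N+\sqrt{\zeta(2)kNW}\). Finally \(k^3W\ll1\).
\end{proof}

Given \(\cE\), we have \(S-\bar m=\sum_iY_i\) with at most \(N^2\) independent centered summands, one for each block and one for each free fraction.

\begin{lemma}\label{lem:moments}
Let \(D=sN^{-1/4}\). Conditionally on \(\cE\),
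\[
 \Ee Y_i^4\ll D^4,\qquad \sum_i\Ee Y_i^4\ll D^2\sigma^2,\qquad
 \sum_i\Ee|Y_i|^3\ll D\sigma^2 .
\]
In particular \(\sigma\ll Ns\le N^2/\beta\).
\end{lemma}
\begin{proof}
For a block put \(k=k_p\), \(B=\min(kH,\sqrt N/k)\) and \(\tau=\frac12\sqrt{B/(kH)}\). Then \(kH\tau^2\le B\) and \(\tau\beta D=\frac12(B\sqrt N/k)^{1/2}\gg\max(B,N^{1/4})\). By \eqref{eq:mgf} and Lemma~\ref{lem:cost}, for \(t\ge C\),
\begin{equation}\label{eq:tails}
 \Pp_\beta\bigl(|V_p-\Ee_\beta V_p|>tD\bigm|E_p\bigr)
 \le2e^{O(B)-t\tau\beta D}\le2e^{-ctN^{1/4}} .
\end{equation}
A free summand obeys the same final bound, because its mean is at most \(1/\beta\) and \(\Pp_\beta(\alpha X_\alpha>x)\le e^{-\beta x}\). Conditioning thus moves each mean by \(O(D)\), and the bound holds for \(Y_i\) with new constants. This gives \(\Ee Y_i^4\ll D^4\). Splitting at \(|Y_i|=CD\) gives \(\Ee Y_i^4\ll D^2\Ee Y_i^2+D^4e^{-cN^{1/4}}\). Sum over \(i\) and use \(D\ll\sigma\). The third moments follow by Cauchy--Schwarz.
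\end{proof}

\section{A uniform bound for the characteristic function}\label{sec:fourier}

Let \(\Gamma_b(\theta)\) be the product of \(|\Ee_\beta\,e(\theta\alpha X_\alpha)|\) over the fractions of denominator \(b\). Let \(\Gamma\) be the product of \(\Gamma_b\) over the free denominators; it has period \(L_y\). Call \(b\) \emph{admissible} if \(N/8<b\le N\) and \(b\) has at most four distinct prime factors.

\begin{lemma}\label{lem:denominator}
For admissible \(b\) and real \(\theta\),
\[
 \Gamma_b(\theta)\le
 \Bigl(1+\beta^{-2}\min\bigl(\dist(\theta,b\Z),\bar\beta\bigr)^2\Bigr)^{-cH}.
\]
\end{lemma}
\begin{proof}
Put \(x=\theta/b\) and \(\eta=\min(1,H_1\|x\|)\); we may assume \(\eta>0\). We claim that \(\gg H\) integers \(a\le H_1\) prime to \(b\) satisfy \(\|ax\|\gg\eta\). For bounded \(H_1\) take \(a=1\). Otherwise let \(d\) be the largest odd integer at most \(\min(H_1/2,1/(2\|x\|))\). Then \(\|dx\|=d\|x\|\ge\eta/6\), so for every \(a\) one of \(\|ax\|\) and \(\|(2a+d)x\|\) is at least \(\eta/18\). The condition \((a(2a+d),b)=1\) excludes at most one class modulo \(2\), and at most two classes modulo each odd prime factor of \(b\). By inclusion--exclusion it holds for at least \(3^{-4}H_1/4-O(1)\) integers \(a\le H_1/4\). An integer lies in at most two pairs \(\{a,2a+d\}\), and the claim follows.

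By \eqref{eq:geometric} and \eqref{eq:small-parts}, each of these numerators contributes a factor at most \((1+c\eta^2\bar\beta^2/\beta^2)^{-1/2}\). Now use \(\eta\bar\beta\ge\min(\dist(\theta,b\Z),\bar\beta)\), and \(1+cv\ge(1+v)^c\) for \(v\ge0\), \(c\le1\).
\end{proof}

\begin{proposition}\label{prop:minor}
Put \(T=N/(8\log^2N)\) and \(\epsilon=(2+1/\beta)^{-\log^{3/2}N}\). On the set
\(\min(T,\bar\beta/8)<|\theta|\le L_y/2\) we have \(\Gamma(\theta)\le\epsilon\), and the integral of \(\Gamma\) over this set is \(O(N^3\epsilon)\).
\end{proposition}
\begin{proof}
Treating \(\beta\le1\) and \(1\le\beta\le2N\) separately in Lemma~\ref{lem:denominator}, we find for admissible \(b\) that
\begin{equation}\label{eq:far}
 \Gamma_b(\theta)\le(2+1/\beta)^{-c/\log^4N}
 \quad\text{if }\dist(\theta,b\Z)>\min(T,\bar\beta/8).
\end{equation}
If \(\bar\beta/8<|\theta|\le T\), this applies to the \(\gg N/\log^2N\) products of two distinct primes in \((\sqrt N/2,\sqrt N]\), and gives \(\Gamma(\theta)\le\epsilon\).

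Now let \(T<|\theta|\le L_y/2\) and \(\mathcal J=[\theta-T,\theta+T]\). Let \(\mathcal P\) be the set of primes in \((\frac12\log^2N,\log^2N]\), so that \(|\mathcal P|\gg\log^2N/\log\log N\). Call an integer \emph{rich} if more than two thirds of the primes in \(\mathcal P\) divide it. Distinct rich integers differ by at least \(2^{|\mathcal P|/3}>N\), so \(\mathcal J\) contains at most one. Call \(q\parallel L_y\) \emph{bad} if it divides no rich integer in \(\mathcal J\). Then \(\theta\) is within \(T\) of a multiple of \(L_y/\prod_{q\ \mathrm{bad}}q\); this is trivially true if every \(q\) is bad. It follows that some \(q\) is bad. It also follows that the frequencies with exactly \(j\) bad prime powers have measure at most \(N^j\cdot2TN^j\le N^{2j+1}\).

For a bad \(q\) put \(x_q=(N/(q\log^2N))^{1/2}\), which lies in \([\log^2N,\sqrt N]\). Consider the integers \(d=q\ell_1\ell_2\), where \(\ell_1<\ell_2\) are primes in \((x_q/2,x_q]\) not dividing \(q\). There are \(\gg\log^4N/(\log\log N)^2\) of them, and \(2T<d\le8T\). So \(\mathcal J\) contains at most one multiple of \(d\), and that multiple is not rich. Hence at least \(|\mathcal P|/3-3\) primes \(\ell\in\mathcal P\) with \(\ell\nmid d\) are such that \(b=d\ell\) has no multiple in \(\mathcal J\). Each such \(b\) is admissible, divides \(L_y\), and arises from at most \(24\) choices of \((q,\ell_1,\ell_2,\ell)\).

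If \(j\) prime powers are bad, \eqref{eq:far} therefore applies to \(\gg j\log^6N/(\log\log N)^3\) free denominators, and \(\Gamma(\theta)\le\epsilon^j\). Finally \(\sum_{j\ge1}N^{2j+1}\epsilon^j\ll N^3\epsilon\).
\end{proof}

\begin{corollary}\label{cor:integrals}
We have \(\int_{|\theta|\le L_y/2}\Gamma(\theta)\,d\theta\ll1/s\) and
\begin{equation}\label{eq:tail-integral}
 \int_{N^{1/5}/s\le|\theta|\le L_y/2}
 \Bigl(1+\frac{\min(1,\theta^2)}{\beta^2}\Bigr)\Gamma(\theta)\,d\theta
 \ll\beta N^{-10}.
\end{equation}
\end{corollary}
\begin{proof}
The range \(|\theta|>\bar\beta/8\) contributes \(O((1+\beta^{-2})N^3\epsilon)=O(\beta N^{-10})\) to both integrals. For \(|\theta|\le\bar\beta/8\) and \(\alpha\in\mathcal F\) we have \(|\theta\alpha|\le1/2\). So \eqref{eq:geometric} and \eqref{eq:small-parts} give \(\Gamma(\theta)\le(1+\theta^2/\beta^2)^{-cNH}\) there. The integral of this bound is \(O(\beta/\sqrt{NH})\). With \(v_0=N^{1/5}/\sqrt{NH}\le1\), its contribution to \eqref{eq:tail-integral} is at most
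\[
 \beta\int_{|v|\ge v_0}(1+v^2)^{1-cNH}\,dv
 \le\pi\beta(1+v_0^2)^{2-cNH}\ll\beta N^{-10}.\qedhere
\]
\end{proof}

\section{Asymptotic enumeration}\label{sec:enumeration}

For \(Q\mid L_N\) define the saddle-point approximation
\[
 \mathcal A_Q(m)=\frac{e^{\Psi_Q(\beta_Q)}}{Q\sqrt{2\pi\Psi_Q''(\beta_Q)}} .
\]

\begin{theorem}\label{thm:main}
With an absolute implied constant,
\[
 R_N(m)=\bigl(1+O(N^{-1/2})\bigr)\mathcal A_Q(m)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] \(Q=L_y\) and \(m\ge1\);
\item[(ii)] \(Q=Q_N\) and \(m\ge N^{2/3}\log^6N\);
\item[(iii)] \(Q=L_N\) and \(m\ge N^{4/3}\log^2N\).
\end{enumerate}
\end{theorem}

Conjecture~8.1 of \cite{raghava} is the assertion \(R_N(m)\sim\mathcal A_{Q_N}(m)\) for \(m/N\) in compact positive intervals, so it is contained in (ii). In (iii) there are no local factors, since \(\Psi_{L_N}(\beta)=\beta m+F_N(\beta)\).

\subsection{The local limit theorem}

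\begin{proposition}\label{prop:llt}
Uniformly for \(0<\beta\le2N\) and \(x\in L_y^{-1}\Z\), with \(z=(x-\bar m)/\sigma\),
\[
 \sqrt{2\pi}\,\sigma L_y\,\Pp_\beta(S=x\mid\cE)
 =e^{-z^2/2}+O\bigl(N^{-1/2}+N^{-1/4}\min(1,|z|)\bigr).
\]
\end{proposition}
\begin{proof}
Let \(\varphi(\theta)=\Ee_\beta(e(\theta(S-\bar m))\mid\cE)\). Then \(|\varphi|\le\Gamma\) and
\begin{equation}\label{eq:inversion}
 L_y\,\Pp_\beta(S=x\mid\cE)
 =\int_{-L_y/2}^{L_y/2}\varphi(\theta)\,e(-\theta(x-\bar m))\,d\theta .
\end{equation}
By \eqref{eq:tail-integral} and \(\sigma\ll N^2/\beta\), the range \(|\theta|\ge N^{1/5}/s\) contributes \(O(N^{-8}/\sigma)\). In the remaining range \(D|\theta|\le N^{-1/20}\). Put \(\xi=2\pi\sigma\theta\) and expand the logarithm of the characteristic function of each \(Y_i\). Lemma~\ref{lem:moments} gives
\[
 \log\varphi(\theta)=-\xi^2/2-i\kappa\xi^3+O(D^2\xi^4/\sigma^2),
\]
where \(\kappa\) is real, independent of \(\theta\), and \(O(D/\sigma)\). Since \(D|\xi|/\sigma=o(1)\) and \(D/\sigma\ll N^{-1/4}\),
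\begin{equation}\label{eq:edgeworth}
 \varphi(\theta)=e^{-\xi^2/2}(1-i\kappa\xi^3)
 +O\bigl(N^{-1/2}(\xi^4+\xi^6)e^{-\xi^2/4}\bigr).
\end{equation}
At the ends of the range \(|\xi|\gg N^{1/5}\), so the integral of the main term may be extended to \(\mathbb R\). The Fourier transform of the odd function \(\xi^3e^{-\xi^2/2}\) at \(z\) is \(O(\min(1,|z|))\), and the result follows.
\end{proof}

At \(\beta=\widehat\beta\) we have \(\bar m=m\). Thus \eqref{eq:identity}, \eqref{eq:saddle-bound} and Proposition~\ref{prop:llt} prove Theorem~\ref{thm:main}(i).

\subsection{Changing the lattice}

\begin{lemma}\label{lem:negligible}
For \(j=0,1,2\), the bound \(\beta^j(\log\delta_g)^{(j)}(\beta)\ll N^{-21}\) holds if
\begin{enumerate}
\item[(a)] \(g\) is a prime in \((\sqrt N,y]\) and \(\beta\le2N\); or
\item[(b)] \(g=g_p\) with \(p\le\sqrt N\), and \(\beta\le2N^{2/3}/\log^3N\); or
\item[(c)] \(g=g_p\) for any block, and \(\beta\le2N^{1/3}/\log N\).
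\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\theta=hL_N/g\) with \(0<h<g\), and put
\(\chi=\Ee_\beta\,e(\theta S)=e^{F_N(\beta-2\pi i\theta)-F_N(\beta)}\).
In case (a), \(\theta\) is a multiple of \(L_y/g\) but not of \(L_y\), so Proposition~\ref{prop:minor} gives \(|\chi|\le\epsilon\).

In the other cases \(\theta\) is a multiple of \(r_p/p\) but not of \(q_p\). Choose \(b\in(N/2,N]\) equal to \(q_p\) times a power of \(2\). Then \(\dist(\theta,b\Z)\ge r_p/p\), and Lemma~\ref{lem:denominator} gives
\[
 |\chi|\le\exp\bigl(-cH\min(1,r_p/(p\bar\beta))^2\bigr).
\]
In case (b), \(r_p/p\ge\sqrt y\), \(H\ge N^{1/3}\) and \(Ny/\bar\beta^3\gg\log^3N\). In case (c), \(r_p/p\ge1\) and \(N/\bar\beta^3\gg\log^3N\). So \(|\chi|\ll N^{-30}\) in all cases.

For \(j=1,2\), the series \(f(z)=\sum_{n\ge1}e^{-nz}/n\) and \eqref{eq:geometric} give \(|F_N^{(j)}(\beta+it)|\le|F_N^{(j)}(\beta)|\le N^2\beta^{-j}\). Hence \(\beta^j\partial_\beta^j\chi\ll N^4|\chi|\). Sum over \(h\) in \eqref{eq:delta}.
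\end{proof}

Put \(\Delta=(\Psi_Q-\log Q)-(\Psi-\log L_y)\). By \eqref{eq:factorization},
\begin{equation}\label{eq:Delta}
 \Delta=\sum_{\sqrt N<p\le y}\log\delta_p-\sum_{p\le\sqrt N}\log\delta_{g_p}
 \quad(Q=Q_N),\qquad
 \Delta=-\sum_{p\le N}\log\delta_{g_p}\quad(Q=L_N),
\end{equation}
where sums involving \(g_p\) run over primes with \(q_p>y\). In cases (ii) and (iii) of the theorem take \(\beta=\beta_Q\). Then \eqref{eq:saddle-bound} and Lemma~\ref{lem:negligible} give \(\beta^j\Delta^{(j)}(\beta)\ll N^{-20}\) for \(j\le2\). Now \(\bar m-m=\Delta'(\beta)\), \(\Psi_Q''(\beta)=\sigma^2+\Delta''(\beta)\) and \(\sigma\gg1/\beta\). So Proposition~\ref{prop:llt} applies at \(x=m\) with \(z\ll N^{-20}\), and \(\Psi_Q''(\beta)=(1+O(N^{-20}))\sigma^2\). With \eqref{eq:identity} this completes the proof of Theorem~\ref{thm:main}.

\subsection{Sharpness of the two exponents}

\begin{proposition}\label{prop:sharp}
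Fix \(\nu\) and let \(m=\lfloor N^\nu\rfloor\). If \(Q=Q_N\) and \(1/2<\nu<2/3\), or if \(Q=L_N\) and \(1<\nu<4/3\), then \(R_N(m)/\mathcal A_Q(m)\to0\).
\end{proposition}
\begin{proof}
Let \(j=2\) in the first case and \(j=1\) in the second. Put \(X=N^{1/j}\) and \(\beta=\beta_Q\). Products of two distinct primes in \((\sqrt N/2,\sqrt N]\) divide \(Q\), and their contribution to \(m=\Ee_\beta(S\mid\cE_Q)\) is \(\gg NH/(\beta\log^2N)\). With \eqref{eq:saddle-bound} this gives \(\beta=N^{1-\nu/2+o(1)}\) and \(H=N^{\nu/2+o(1)}\). Thus \(H^2/X\), \(X^2/H^3\) and their product \(X/H\) all exceed \(N^c\).

Markov's inequality and the empty configuration give \(\Pp_\beta(S>x\mid\cE_Q)\le e^{F_N(\beta/2)-\beta x/2}\), so \(\Psi_Q''(\beta)\le N^C\). By Proposition~\ref{prop:llt}, \eqref{eq:Delta} and Lemma~\ref{lem:negligible}(a),
\begin{equation}\label{eq:failure}
 \frac{R_N(m)}{\mathcal A_Q(m)}\ll N^Ce^{-\Delta(\beta)}
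 \le e^{O(X)}\prod_{N/2<p^j\le N}\Pp_\beta(E_p).
\end{equation}
For the primes in the product, \(B_p\) has the single denominator \(p^j\), and \(E_p=\{p^{j-1}V_p\in\Z\}\). Comparing sums of the decreasing function \(x/(e^x-1)\) with its integral gives \(\Ee_\beta V_p=\zeta(2)\phi(p^j)/\beta^2+O(1/\beta)\). Since \(p^{j-1}/\beta\asymp H/X\),
\[
 p^{j-1}\Ee_\beta V_p=\zeta(2)p^{2j-1}/\beta^2+o(1).
\]
The main term has derivative \(\asymp H^2/X^2\) in \(p\). It is within \(\eta\) of an integer only on \(O(H^2/X)\) intervals of length \(O(\eta X^2/H^2)\). By Brun--Titchmarsh these contain \(O(\eta X/\log N)\) primes. For a small fixed \(\eta\), there remain \(\gg X/\log N\) primes for which \(E_p\) forces \(\beta|V_p-\Ee_\beta V_p|\gg X/H\). For each of them, \eqref{eq:mgf} with \(|\tau|\) a small multiple of \(X/H^2\) gives \(\Pp_\beta(E_p)\le2e^{-cX^2/H^3}\). So the right side of \eqref{eq:failure} tends to zero.
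\end{proof}

\section{Totals proportional to \texorpdfstring{\(N\)}{N}}\label{sec:linear}

Let \(m=\lfloor\rho N\rfloor\) and \(u_\rho=(2\rho)^{-1/2}\). For \(u>0\), \(0<t\le1\) and \(k=\lfloor1/t\rfloor\), set
\begin{gather*}
 G(u,t)=\min_{w\in L_k^{-1}\Z_{\ge0}}
   \Bigl(\sqrt{uw}-\sqrt{\zeta(2)\Phi_kt/u}\Bigr)^2,\\
 \Omega(u)=N^{3/2}\Bigl(\rho u+\frac1{2u}\Bigr)-\sqrt N\sum_{p\le N}G(u,p/N).
\end{gather*}
Raghava's formula is \(\log R_N(m)=\min\Omega+O(N^{5/4}/\log N)\). Let \(Z(u)\) be the measure of the set of \(t\in(0,1]\) with \(4\zeta(2)L_k\Phi_kt<u^2\). For bounded \(u\) only boundedly many \(k\) contribute, so \(Z\) is locally Lipschitz and \(0\le Z<1\). Also \(L_k\Phi_kt>1/2\), so \(Z(u_\rho)=0\) for \(\rho\ge3/(2\pi^2)\).

For a prime \(y<p\le N\), put \(k=k_p\) and
\begin{gather*}
 \lambda=\zeta(2)\Phi_kp,\qquad w_0=\lambda/\beta^2,\qquad
 I(w)=\beta(\sqrt w-\sqrt{w_0})^2,\\
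 \cW=L_k^{-1}\Z\cap[w_0/16,16w_0],\qquad
 \omega_k=\frac1{24}\sum_{j\le k}\frac1j\sum_{d\mid j}\mu(d)d=O(k).
\end{gather*}
With \(w'=w-\omega_k/p\), define
\begin{equation}\label{eq:Theta}
 \Theta_p(\beta)=p\sqrt{\frac{2\pi pL_k}{\beta}}\,e^{-\lambda/\beta+\omega_k\beta/p}
 +\sum_{w\in\cW}\frac{2\sqrt{\lambda w'}-1}{4L_k\sqrt{\pi\beta(w')^3}}\,e^{-I(w')} .
\end{equation}

\begin{theorem}\label{thm:explicit}
Uniformly for \(\rho\) in compact positive intervals,
\begin{align}
 \log R_N(m)&=\min_{u>0}\Omega(u)-\Bigl(\frac54-Z(u_\rho)\Bigr)N
   -\frac{N\log\log N}{\log N}+O\Bigl(\frac N{\log N}\Bigr),\label{eq:refined}\\
 R_N(m)&=\frac{1+O(\log\log N/\log N)}{\sqrt{2\pi}\,(2\rho)^{3/4}N^{1/4}L_N}\,
   \inf_\beta\ e^{\beta m+F_N(\beta)}\prod_{y<p\le N}\Theta_p(\beta),\label{eq:explicit}
\end{align}
where the infimum is over \(u_\rho/2\le\beta/\sqrt N\le2u_\rho\).
\end{theorem}

By \eqref{eq:saddle-bound} and \eqref{eq:lower-moments}, \(\widehat u=\widehat\beta/\sqrt N\asymp1\). In the rest of this section \(\beta=u\sqrt N\), with \(u\) in a compact positive interval \(U\) that contains \(\widehat u\) and \([u_\rho/2,2u_\rho]\). We use the following estimates from \cite[Proposition~A.1 and Lemma~2.1]{raghava}, valid uniformly on \(U\):
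\begin{equation}\label{eq:quoted}
 F_N(\beta)=\frac{N^2}{2\beta}-\frac N2+O(Ne^{-c\sqrt{\log N}}),\qquad
 \Var_\beta S=\frac{N^2}{\beta^3}+O(\log N).
\end{equation}
We also use that \(0\le G\le\pi/\sqrt{12}\) everywhere, and that on \(U\) the function \(G\) is \(O(L_k^{-2})\) and \(1\)-Lipschitz in \(u\) \cite[Section~2 and proof of Lemma~4.4]{raghava}.

\subsection{The local factor at one prime}

Let \(y<p\le N\), so that \(\lambda\asymp kN\) and \(w_0\asymp k\). For \(k=1\) the next lemma amounts to the first term of the Hardy--Ramanujan expansion \cite{hardy-ramanujan}.

\begin{lemma}\label{lem:one-prime}
Up to a factor \(1+O(e^{-cN^{1/6}})\), the first term of \eqref{eq:Theta} is \(p\,\Pp_\beta(V_p=0)\), and the term indexed by \(w\) is \(p\,\Pp_\beta(V_p=w)\).
\end{lemma}
\begin{proof}
Let \(F(z)=\sum_{\alpha\in B_p}f(\alpha z)\) and \(f^*(z)=\sum_{a\ge1}f(az)\). The transformation law of the eta function \cite[Ch.~3]{apostol} reads
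\[
 f^*(z)=\frac{\zeta(2)}z+\frac12\log\frac z{2\pi}-\frac z{24}+f^*(4\pi^2/z)
 \qquad(\Re z>0).
\]
Suppose \(|z|\asymp\sqrt N\) and \(|\arg z|\le\pi/4\). After extending the numerators to all \(a\ge1\), the denominator \(jp\) contributes \(\sum_{d\mid j}\mu(d)(f^*(zd/(jp))-f^*(zd/j))\) to \(F(z)\). The added numerators, the terms \(f^*(zd/j)\) and the transformed terms \(f^*(4\pi^2jp/(zd))\) total \(O(e^{-c\sqrt N/K})\). Using \(\sum_{d\mid j}\mu(d)\log d=-\Lambda(j)\), we obtain
\begin{equation}\label{eq:F}
 F(z)=\frac\lambda z+\frac12\log\frac z{2\pi pL_k}-\frac{\omega_kz}p+O(e^{-N^{1/3}}).
\end{equation}
This proves the first assertion, since \(\Pp_\beta(V_p=0)=e^{-F(\beta)}\).

For \(w\in\cW\) put \(\gamma=\sqrt{\lambda/w'}\asymp\sqrt N\) and \(A=\sqrt{\lambda w'}\asymp k\sqrt N\). As \(V_p\in(pL_k)^{-1}\Z\),
\begin{equation}\label{eq:block-inversion}
 pL_k\,e^{F(\beta)+\beta w}\,\Pp_\beta(V_p=w)
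 =\int_{-pL_k/2}^{pL_k/2}e^{F(z)+zw}\,d\theta,\qquad z=\gamma+2\pi i\theta .
\end{equation}
For \(|\theta|\ge N^{1/3}\), let \(np\) be a nearest multiple of \(p\) to \(\theta\). If \(|\theta-np|\ge N^{1/3}\), put \(q=1\). Otherwise \(0<|n|<L_k\), and we take a prime power \(q\le k\) not dividing \(n\). Choose \(b\in(N/2,N]\) equal to \(qp\) times a power of \(2\). Then \(b\) is admissible and \(\dist(\theta,b\Z)\ge N^{1/3}\). Lemma~\ref{lem:denominator} at the parameter \(\gamma\) gives \(|e^{F(z)-F(\gamma)}|\le e^{-cN^{1/6}}\). Since \(\log(pL_k)\ll K\), this range contributes \(O(e^{2A-cN^{1/6}})\).

For \(|\theta|\le N^{1/3}\), \eqref{eq:F} replaces the integrand by \((z/(2\pi pL_k))^{1/2}e^{\lambda/z+w'z}\), with an error of the same size. Move the segment radially to the arc \(z=\gamma e^{i\psi}\), \(|\psi|\le\psi_0\asymp N^{-1/6}\). On the two radial pieces \(\Re(\lambda/z+w'z)\le2A-A\sin^2\psi_0\), so they are negligible too. On the arc substitute \(v=\sin(\psi/2)\):
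\[
 \frac1{2\pi i}\int z^{1/2}e^{\lambda/z+w'z}\,dz
 =\frac{\gamma^{3/2}e^{2A}}\pi\int_{|v|\le\sin(\psi_0/2)}(1-4v^2)e^{-4Av^2}\,dv .
\]
Extending the integral to \(\mathbb R\) gives \((2A-1)e^{2A}/(4\sqrt\pi\,(w')^{3/2})\), with relative error \(O(e^{-cN^{1/6}})\). Insert this in \eqref{eq:block-inversion} and use \eqref{eq:F} at \(z=\beta\).
\end{proof}

Let \(w_-\le w_0<w_+\) be consecutive points of \(L_k^{-1}\Z\), and put
\[
 I_*=\min(I(w_-),I(w_+))=\sqrt N\,G(u,p/N),\qquad n_k=L_k\sqrt k\,N^{-1/4}.
\]
The term of \eqref{eq:Theta} indexed by \(w\) is \(\asymp e^{-I(w)}/n_k\). Chernoff's bound at the parameters \(4\beta\) and \(\beta/4\), with \eqref{eq:F}, gives
\[
 \Pp_\beta(V_p<w_0/16)\ll e^{-9\beta w_0/16},\qquad
 \Pp_\beta(V_p>16w_0)\ll e^{-9\beta w_0}.
\]
Here \(\beta w_0\asymp k\sqrt N\), which dominates \(\log(pL_k)\). If \(w_->0\), then \(w_\pm\in[w_0/2,2w_0]\) and \(I_*\le\beta w_0/4\). If \(w_-=0\), then \(k\) is bounded, \((0,w_0]\) contains no point of \(L_k^{-1}\Z\), and \(\Pp_\beta(V_p=0)\gg e^{-\beta w_0}\). In both cases
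\begin{equation}\label{eq:outside}
 \Pp_\beta(V_p\notin\cW\cup\{w_-\}\mid E_p)\ll e^{-c\sqrt N},\qquad
 \delta_p=\bigl(1+O(e^{-cN^{1/6}})\bigr)\Theta_p .
\end{equation}
On \([w_0/16,16w_0]\) we have \(I''\asymp\sqrt N/k\). So a point of \(\cW\) at distance \(i/L_k\) from \(\{w_-,w_+\}\) satisfies
\begin{equation}\label{eq:steps}
 I(w)\ge I_*+ci^2/n_k^2 .
\end{equation}
If \(n_k\ge1\), there are also \(\gg n_k\) points of \(\cW\) with \(I(w)=O(1)\). Summation gives
\begin{equation}\label{eq:delta-size}
 \delta_p\asymp
 \begin{cases}
  (1+1/n_k)\,e^{-I_*},&w_->0,\\
  N^{5/4}e^{-I(0)}+N^{1/4}e^{-I(w_+)},&w_-=0.
 \end{cases}
\end{equation}
Finally let \(d(p)=I(w_+)-I(w_-)=\beta/L_k-2\sqrt\lambda(\sqrt{w_+}-\sqrt{w_-})\). On an interval of real \(p\) where \(k\) and \(w_-\) are constant,
\begin{equation}\label{eq:d}
 -d'(p)\asymp k/(L_k\sqrt N).
\end{equation}

\subsection{Prime sums and the term of order \texorpdfstring{\(N\)}{N}}

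The conditions \(w_-=0\) and \(d(p)>0\) hold together exactly when \(4L_k\lambda<\beta^2\). By \eqref{eq:delta-size},
\[
 \log\delta_p=-\sqrt N\,G(u,p/N)+\log^+\frac{N^{1/4}}{L_k}
 +\mathbf 1_{\{4L_k\lambda<\beta^2\}}\log N+O(\log2k),
\]
except that the error is \(O(\log N)\) when \(w_-=0\) and \(-\log N\le d(p)\le0\). By \eqref{eq:d} there are \(O(\sqrt N\log N)\) such primes. The other errors total \(O(\sum_{j\le K}\pi(N/j)/j)=O(N/\log N)\). By the prime number theorem the indicator terms total \(Z(u)N+O(N/\log N)\). Let \(K_0\asymp\log N\) be the largest integer with \(L_{K_0}\le N^{1/4}\). Since \(\log L_k=\sum_{j\le k}\Lambda(j)\),
\begin{align*}
 \sum_{y<p\le N}\log^+\frac{N^{1/4}}{L_{k_p}}
 &=\frac{\pi(N)\log N}4-\sum_{j\le K_0}\Lambda(j)\pi(N/j)+O(\pi(N/K_0)\log N)\\
 &=\frac N4-\frac{N\log\log N}{\log N}+O\Bigl(\frac N{\log N}\Bigr).
\end{align*}
By \eqref{eq:factorization} and Lemma~\ref{lem:negligible}(b),
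\begin{equation}\label{eq:Psi-primes}
 \Psi(\beta)-\log L_y=\beta m+F_N(\beta)-\log L_N
 +\sum_{y<p\le N}\log\delta_p(\beta)+O(N^{-20}).
\end{equation}
The primes \(p\le y\) contribute \(o(1)\) to \(\Omega\). With \eqref{eq:quoted} and \(\log L_N=N+O(N/\log N)\), we obtain on \(U\)
\begin{equation}\label{eq:Psi-Omega}
 \Psi(u\sqrt N)-\log L_y=\Omega(u)-\Bigl(\frac54-Z(u)\Bigr)N
 -\frac{N\log\log N}{\log N}+O\Bigl(\frac N{\log N}\Bigr).
\end{equation}

Let \(\widetilde u\) minimize \(\Omega\) on \((0,\infty)\). It lies in \(U\) because \(G\) is bounded. On \(U\), the Lipschitz bound for \(G\) gives
\[
 \Omega(u)-\Omega(u_\rho)\ge N^{3/2}\bigl(c|u-u_\rho|^2-C|u-u_\rho|/\log N\bigr).
\]
The left side is at most \(0\) at \(\widetilde u\), and at most \(CN\) at \(\widehat u\) by \eqref{eq:Psi-Omega}. Hence
\begin{equation}\label{eq:minimizers}
 \widehat u,\ \widetilde u=u_\rho+O(1/\log N).
\end{equation}
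At both points \(Z(u)\) can therefore be replaced by \(Z(u_\rho)\) in \eqref{eq:Psi-Omega}. Theorem~\ref{thm:main}(i) gives \(\log R_N(m)=\Psi(\widehat\beta)-\log L_y+O(\log N)\). Now \eqref{eq:refined} follows from \(\Omega(\widetilde u)\le\Omega(\widehat u)\) and \(\Psi(\widehat\beta)\le\Psi(\widetilde u\sqrt N)\).

\subsection{The conditional variance}

We show that on \(U\)
\begin{equation}\label{eq:variance}
 \sigma^2=N^2/\beta^3+O(\sqrt N\log\log N/\log N).
\end{equation}
Each denominator has unconditional variance \(O(N^{-1/2})\). So by \eqref{eq:block-count} and \eqref{eq:quoted}, the variance of the free fractions satisfies \eqref{eq:variance}. The blocks with \(p\le\sqrt N\) contribute \(O(\pi(\sqrt N))\) by Lemma~\ref{lem:moments}, since \(D\asymp1\).

For \(p>y\), we bound \(\Var_\beta(V_p\mid E_p)\) by the second moment about the more likely of \(w_\pm\). The conditional fourth moment of \(V_p\) is \(O(k^4)\) by \eqref{eq:tails}, so the event in \eqref{eq:outside} contributes \(O(e^{-c\sqrt N})\). By \eqref{eq:steps} and \eqref{eq:delta-size}, the points of \(\cW\setminus\{w_\pm\}\) contribute
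\[
 \ll\frac1{L_k^2(1+n_k)}\sum_{i\ge1}i^2e^{-ci^2/n_k^2}
 \ll\frac{n_k^2}{L_k^2}=\frac k{\sqrt N}.
\]
Comparing the masses at \(w_-\) and \(w_+\) then gives
\[
 \Var_\beta(V_p\mid E_p)\ll\frac k{\sqrt N}
 +L_k^{-2}\exp\bigl(-|d(p)+\mathbf 1_{\{w_-=0\}}\log N|\bigr).
\]
The first term is summed by \eqref{eq:block-count}. For fixed \(k\) and \(w_-\), \eqref{eq:d} and Brun--Titchmarsh bound the sum of the exponentials over \(p\) by \(O(L_k\sqrt N/(k\log N))\). For fixed \(k\), the value \(w_0\) varies by \(O(1)\), so \(w_-\) takes \(O(L_k)\) values. The second terms thus total \(O(\sum_{k\le K}\sqrt N/(k\log N))\), which proves \eqref{eq:variance}.

By \eqref{eq:minimizers}, \(N^2/\widehat\beta^3=(2\rho)^{3/2}\sqrt N(1+O(1/\log N))\), and \(\widehat\beta\) lies in the range of the infimum in \eqref{eq:explicit}. That formula now follows from Theorem~\ref{thm:main}(i), \eqref{eq:outside}, \eqref{eq:Psi-primes} and \eqref{eq:variance}. This proves Theorem~\ref{thm:explicit}.

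\section{Log-concavity, ratios and concentration}\label{sec:consecutive}

\begin{theorem}\label{thm:log-concave}
There is \(N_0\) such that \(R_N(m-1)R_N(m+1)<R_N(m)^2\) for all \(N\ge N_0\) and all \(m\ge1\).
\end{theorem}
\begin{proof}
Take \(\beta=\widehat\beta\) and put \(a_j=L_y\Pp_\beta(S=m+j\mid\cE)\). By \eqref{eq:identity} and the inequality of arithmetic and geometric means, it suffices to prove that \(2a_0-a_1-a_{-1}>0\). By \eqref{eq:inversion} this quantity equals
\[
 \int_{-L_y/2}^{L_y/2}4\sin^2(\pi\theta)\,\Re\varphi(\theta)\,d\theta .
\]
Put \(\Xi=\sigma^{-1}\min(1,\sigma^{-2})\). By \eqref{eq:tail-integral} and \(\beta\ll N^2/\sigma\), the range \(|\theta|\ge N^{1/5}/s\) contributes \(O(\beta\min(1,\beta^2)N^{-10})=O(N^{-4}\Xi)\). In the remaining range use \eqref{eq:edgeworth} and \(\sin^2\pi\theta\ll(1+\xi^2)\min(1,\sigma^{-2})\). The integral is
\[
 \frac2{\sqrt{2\pi}\,\sigma}\bigl(1-e^{-1/(2\sigma^2)}\bigr)+O(N^{-1/2}\Xi),
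\]
and the main term is \(\gg\Xi\).
\end{proof}

The ratio estimate in \cite[Theorem~5.3]{raghava} has error \(O(N^{1/4}\sqrt{\log N})\) and omits two ranges of \(\rho\). The next result covers every \(\rho>0\).

\begin{theorem}\label{thm:ratio}
Let \(m=\lfloor\rho N\rfloor\) with \(\rho\) in a compact positive interval. Then
\[
 \log\frac{R_N(m+1)}{R_N(m)}=\widehat\beta+O(N^{-1/2})
 =\widetilde u\sqrt N+O(N^{1/4}).
\]
For fixed \(k\) and every prime with \(\lfloor N/p\rfloor=k\), in the notation of Section~\ref{sec:linear} at \(\beta=\widehat\beta\),
\begin{equation}\label{eq:concentration}
 \mathbb U_{N,m}\bigl(I(V_p)\ne I_*\bigr)\ll N^2e^{-|d(p)|}+e^{-c\sqrt N}.
\end{equation}
\end{theorem}
\begin{proof}
For the first equality use \eqref{eq:identity} and Proposition~\ref{prop:llt} at \(z=0\) and \(z=1/\sigma\ll N^{-1/4}\). For the second, \eqref{eq:Psi-Omega} gives \(\Psi(\widetilde u\sqrt N)-\Psi(\widehat\beta)\ll N\), while \(\Psi''\gg\sqrt N\) between these points.

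By Fourier inversion and Corollary~\ref{cor:integrals}, the total of the free fractions takes any given value with probability \(O(1/(sL_y))\). So for an event \(\mathcal B\) determined by the blocks,
\[
 \mathbb U_{N,m}(\mathcal B)\ll(\sigma/s)\,\Pp_\beta(\mathcal B\mid\cE)
 \ll N\,\Pp_\beta(\mathcal B\mid\cE).
\]
Here \(n_k\asymp N^{-1/4}\). By \eqref{eq:outside} and \eqref{eq:steps}, values of \(V_p\) other than \(w_\pm\) have conditional probability \(O(e^{-c\sqrt N})\). By Lemma~\ref{lem:one-prime} and \eqref{eq:outside}, the one of \(w_\pm\) with larger \(I\) has conditional probability \(O(Ne^{-|d(p)|}+e^{-c\sqrt N})\).
\end{proof}

Sum \eqref{eq:concentration} over \(p\) and use \eqref{eq:d}. With probability \(1-O(1/N)\), the sum \(V_p\) minimizes \(I\) on \(L_k^{-1}\Z_{\ge0}\) for all these primes outside \(O(1)\) intervals of length \(O(\sqrt N\log N)\). Suppose next that \(p/N\) lies in a fixed closed subinterval of \((1/(k+1),1/k]\) on which the minimizer in \(G(u_\rho,t)\) is unique. By compactness and \eqref{eq:minimizers}, the same point minimizes \(I\), and \(|d(p)|\gg\sqrt N\). So with probability \(1-O(e^{-c\sqrt N})\) there is no exceptional prime in \cite[Theorem~5.7]{raghava}.

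\section{Open problems}

Two points are not settled here.
\begin{enumerate}
\item We have not computed \(N_0\) in Theorem~\ref{thm:log-concave}, and we do not prove log-concavity for every \(N\ge2\).
\item Proposition~\ref{prop:sharp} determines the exponents in Theorem~\ref{thm:main}(ii) and (iii), but not the best logarithmic factors.
\end{enumerate}

\end{document}
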